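\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}

\newtheorem*{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]

\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dg}{\deg_\Delta}
\newcommand{\hD}{h_\Delta}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Solving algebraic equations in\\ multiplicatively dependent numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Zilber--Pink conjecture predicts that the solutions of a polynomial
system which satisfy unexpectedly many multiplicative relations fall into
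finitely many families, called optimal subvarieties. Maximal torsion cosets
are the simplest of these. For a system supported in a polytope
$\Delta\subset\R^n$ of normalized volume $v$, we show that the optimal
subvarieties of height at most $H$ have total degree at most
$v(10+n+H+\log v)^{1000n^7}$, whatever the coefficients and their field.
Up to logarithms, this extends the volume bound conjectured by Aliev and Smyth
for torsion points to all unlikely intersections of bounded height. For
solutions of multiplicative rank one we need only a bound on the height of the
coefficients. We obtain a form of Schinzel's conjecture on lacunary
polynomials that is singly exponential in $n$, and an algorithm for finding
the families.

\bigskip
\noindent{\bf 2020 MS Classification:} Primary 11G35; Secondary 11G50, 14G25.
\end{abstract}

\section{Introduction}

Consider a system
\begin{equation}\label{system}
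f_1(X_1,\ldots,X_n)=\cdots=f_t(X_1,\ldots,X_n)=0
\end{equation}
of Laurent polynomial equations over $\Qb$, and let $\V$ be its set of
solutions in the torus $\Gm^n=(\Qb^*)^n$. We study the points of $\V$ whose
coordinates satisfy many multiplicative relations, the exponents in these
relations being unknown. The extreme case is that of solutions in roots of
unity.

A {\em coset} is a translate of a subtorus, and a {\em torsion coset} is a
translate by a point of finite order. Fix a subgroup $\Gamma\subset\Qb^*$ of
finite rank $r$; the main case is $r=0$. For an irreducible subvariety
$W\subset\Gm^n$, let $\rk_\Gamma(W)$ be the rank of the subgroup of
$\Qb(W)^*/\Gamma$ generated by the coordinate functions. When $r=0$, this is
the dimension of the smallest torsion coset containing $W$. The {\em defect}
of $W$ is
\[
\delta(W)=\rk_\Gamma(W)-\dim W .
\]
Thus the defect of a point is the multiplicative rank of its coordinates
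modulo $\Gamma$. Following Habegger and Pila \cite{HP}, we call $W\subset\V$
{\em optimal} if every irreducible $W'$ with $W\subsetneq W'\subset\V$ has
larger defect. Every $x\in\V$ lies on an optimal subvariety of defect at most
$\delta(x)$. The conjecture of Zilber \cite{Zilber}, Pink \cite{Pink} and
Bombieri, Masser and Zannier \cite{BMZ07} asserts that there are only finitely
many optimal subvarieties.

For $r=0$, the optimal subvarieties of defect $0$ are the maximal torsion
cosets, and here the quantitative theory is well developed. Laurent
\cite{Laurent} proved finiteness, and Schmidt \cite{Schmidt} gave an explicit
bound in terms of $n$ and the degree $d$ of the equations. Bounds polynomial in
$d$ were found by David and Philippon \cite{DP}, R\'emond \cite{Remond}, and
Aliev and Smyth \cite{AS}. The last of these papers also gives an algorithm,
and conjectures that a hypersurface has at most $c(n)\vol(\Delta)$ isolated
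torsion points, $\Delta$ being its Newton polytope. Amoroso and Viada \cite{AV}
reached the order $d^n$ up to a power of $\log d$, and Mart\'inez
\cite{Martinez} proved the conjecture.

In positive defect, finiteness holds for curves, by Bombieri, Masser and
Zannier \cite{BMZ99} and Maurin \cite{Maurin}, and in codimension two
\cite{BMZ07}. Habegger \cite{HabBH} bounded the height outside the anomalous
locus of $\V$. Finiteness in bounded height can be deduced from lower bounds
of Lehmer type and Northcott's theorem \cite{BMZ08}, but the resulting count
depends on a field of definition of $\V$. A different route, through the
effective Bogomolov problem, was introduced by Viada \cite{Viada} for powers of
elliptic curves and by Habegger \cite{HabBog} for curves in tori. A proof of
the analogous finiteness conjecture for abelian varieties has recently been
announced \cite{OpenAI}.

In this paper we follow the second route and prove a bound of Aliev--Smyth
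type for every $\V$ and every defect. The bound is linear in the volume up to
logarithms, polynomial in the height and singly exponential in $n$. It leads
to the algorithm of Section~\ref{algorithm}.

\subsection{The main results}

Throughout, $\Delta\subset\R^n$ is an $n$-dimensional lattice polytope
containing the supports of $f_1,\ldots,f_t$, and $v=n!\vol(\Delta)$. We write
$\dg W$ for the degree of the closure of $W$ in the polarized toric variety of
$\Delta$. It is a positive integer, and $\dg\Gm^n=v$. With $h$ the absolute
logarithmic Weil height and $x^a=x_1^{a_1}\cdots x_n^{a_n}$, put
\[
\hD(x)=\max\{h(x^{a-b}): a,b\text{ vertices of }\Delta\}.
\]
We say that $W$ has {\em height at most $H$} if its points with
$\hD(x)\le H$ are Zariski dense in it. For equations of total degree at most
$d$ one can take $v=d^n$, and then $\hD(x)\le d\,h(1:x_1:\cdots:x_n)$. Given
$H\ge0$, we put
\begin{equation}\label{M}
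M=10+n+r+H+\log v,\qquad \eps=M^{-55n^4}.
\end{equation}

\begin{theorem}\label{main}
The optimal subvarieties $W\subset\V$ of height at most $H$ satisfy
\[
\sum_W\dg W\le v\,M^{1000n^6(n+r)} .
\]
\end{theorem}

The variety $\V$ may be reducible or degenerate, and neither its height nor
its field of definition appears. The equations $X_1^d=\cdots=X_n^d=1$ show
that the exponent of $v$ cannot be lowered, even for $H=0$. For torsion cosets
alone, the bound of \cite{Martinez} is sharper, as it has no logarithm.

The proof also counts approximate relations. For irreducible $\V$, let
$\V^{\rm oa}$ be obtained by removing all irreducible $Y\subset\V$ of positive
dimension that lie in a coset $C$ with $\dim Y>\dim\V+\dim C-n$.

\begin{coro}\label{oa}
Let $\V$ be irreducible. There are at most $vM^{200n^6(n+r)}$ points
$x\in\V^{\rm oa}$ such that $\hD(x)\le H$ and $\hD(x/x')\le\eps$ for some
$x'\in\Gm^n$ with $\rk_\Gamma(x')<n-\dim\V$.
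\end{coro}

When $r=0$ and $x=x'$, Habegger \cite[Theorem 11]{HabEff} bounds the height of
such points explicitly in terms of $n$ and the degree and height of $\V$. The
corollary then counts all of them, independently of the field of definition.

In defect one we can count the optimal subvarieties of all heights on an
arbitrary $\V$. These describe the solutions of (\ref{system}) in powers of a
single number, up to roots of unity. Let $h(f)$ denote the projective height
of the vector of coefficients of $f$.

\begin{theorem}\label{rankone}
Let $r=0$. Suppose that $f_1,\ldots,f_t$ are nonzero, involve altogether
$s\ge2$ monomials, and satisfy $h(f_i)\le h_0$. Then $\V$ has at most
\[
v\,\bigl(10+n+\log v+s(h_0+\log s)\bigr)^{400n^7}
\]
optimal subvarieties of defect at most one.
\end{theorem}

\begin{coro}\label{schinzel}
There is an effective absolute constant $c$ with the following property. Let
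$P,Q\in\Z[X_1,\ldots,X_n]$, $n\ge2$, be coprime, of degree at most $d$, with
$s$ monomials in all and coefficients of absolute value at most $e^{h_0}$.
Suppose that both vanish at $(\zeta_1\xi^{k_1},\ldots,\zeta_n\xi^{k_n})$,
where $k\in\Z^n$, the $\zeta_i$ are roots of unity and $\xi\in\Qb^*$ is not.
Then $b_1k_1+\cdots+b_nk_n=0$ for some $b\in\Z^n$ with
\[
0<\max_i|b_i|\le\bigl(nds(1+h_0)\bigr)^{cn^8}.
\]
\end{coro}

The existence of some bound depending on $P$ and $Q$ was conjectured by
Schinzel and proved by Bombieri and Zannier; see \cite[Appendix]{Schinzel} and
\cite{BMZ07}. Amoroso, Sombra and Zannier \cite{ASZ} gave a variant with
explicit dependence on the height. We know of no earlier bound that is singly
exponential in $n$. The polynomials $X_1-2$ and $X_2-2^j$ show that a power of
$h_0$ is needed.

We have not removed $H$ from Theorem~\ref{main} or $h_0$ from
Theorem~\ref{rankone}. In particular, we do not prove the Zilber--Pink
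conjecture. Our results suggest the following quantitative form of it.

\begin{conjecture}
For $r=0$, the variety $\V$ has at most $(2v)^{c(n)}$ optimal subvarieties.
\end{conjecture}

No effort has been made to optimize the numerical constants.

\subsection{A descent argument}

For a coset $C$, let $\Gamma_C$ be the group generated by $\Gamma$ and the
values of the monomials $X^a$ that are constant on $C$. Its rank is at most
$n+r$. For $x\in C$ put
\[
\rho_C(x)=\min\{\rk_{\Gamma_C}(x'):\ x'\in\Gm^n,\ \hD(x/x')\le\eps\}.
\]
We call $x$ {\em atypical in $C$} if it lies on an irreducible component $Y$
of $\V\cap C$ with $\dim C-\dim Y>\rho_C(x)$. Both theorems rest on the
following statement.

\begin{theorem}\label{descent}
Let $C$ be a coset with $\log\dg C\le M^{10}$. The points $x$ that are
atypical in $C$ and satisfy $\hD(x)\le H$ lie in finitely many cosets
$C'\subsetneq C$ with
\[
\sum_{C'}\dg C'\le M^{194n^5(n+r)}\dg C .
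\]
\end{theorem}

The idea is as follows. If $\rho_C(x)=\rho$, then, after a translation, the
monomials of very small height at $x$ fill a box with $\rho$ short sides and
$\dim C-\rho$ long ones. If $x$ is atypical, there are more long sides than
$\dim Y$, and so these monomials are linearly dependent on $Y$. After an
isogeny, $x$ becomes a small point on a hypersurface, and the theorem of
Amoroso and Viada applies. Both sides of the dimension count are proportional
to $\dg C$. Hence the same side lengths serve at every stage of the descent,
and the exponents add instead of multiplying.

Approximating the unknown relations by finitely many systems and applying a
Bogomolov bound after an isogeny is the strategy of \cite{Viada,HabBog}. The
use of John's theorem to treat arbitrary polytopes comes from
\cite{Martinez}.

\section{Lemmas required for the proofs}

\subsection{Heights and a Euclidean norm}

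We have $h(\alpha)=\frac12\sum_\nu n_\nu\bigl|\log|\alpha|_\nu\bigr|$, where
$\nu$ runs over the places of a number field containing $\alpha$ and the
$n_\nu$ are the normalized local degrees. This formula extends $h$ to a norm
$\|\cdot\|$ on $\Qb^*\otimes_\Z\R$. For $x\in\Gm^n$ define the linear map
\[
\ell_x:\R^n\to\Qb^*\otimes\R,\qquad \ell_x(u)=\sum_i x_i\otimes u_i .
\]
Then $\ell_{x/y}=\ell_x-\ell_y$, and $\|\ell_x(a)\|=h(x^a)$ for $a\in\Z^n$.

By John's theorem there is a Euclidean norm $|\cdot|$ on $\R^n$ for which
$\Delta$ contains a ball of radius $1$ and lies in a ball of radius $n$. From
now on, lengths, volumes, determinants and orthogonality refer to this norm.
Since $\Delta-\Delta$ contains the unit ball, convexity gives
\begin{equation}\label{lip}
\|\ell_x(u)\|\le\hD(x)\,|u|\qquad(u\in\R^n).
\end{equation}

\subsection{Lattices and cosets}

Let $C$ be a coset of a subtorus $T$ of dimension $m$. The exponents of the
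monomials that are constant on $C$ form a primitive lattice $A\subset\Z^n$.
Let $U$ be its orthogonal complement and $\pi:\R^n\to U$ the orthogonal
projection. The lattice $L=\pi(\Z^n)$ is the character group of $T$, and we
put $\omega(C)=1/\det L$. For a point, $\omega(C)=1$. By Kushnirenko's formula
(see \cite[Chapter 5]{Fulton}),
\begin{equation}\label{kush}
\dg C=m!\,\vol_m(\pi\Delta)\,\omega(C).
\end{equation}
The unit ball of dimension $m$ has volume between $1/m!$ and $2^m$. Hence
\begin{equation}\label{omega}
\omega(C)\le\dg C\le(2n^2)^n\,\omega(C).
\end{equation}
Projecting differences of vertices of $\Delta$, we find $m$ independent
vectors of $L$ of length at most $2n$. Consequently,
\begin{equation}\label{cover}
\text{every point of $U$ is within distance $n^2$ of $L$.}
\end{equation}

\begin{lemma}\label{bezout}
The irreducible components $Y$ of $\V\cap C$ satisfy $\sum_Y\dg Y\le\dg C$.
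\end{lemma}

\begin{proof}
Each $f_i$ is a section of the ample line bundle $\mathcal O(1)$ attached to
$\Delta$. Cutting an irreducible variety by such a section either leaves it
unchanged or replaces it by varieties of no larger total degree. Start from
$C$ and cut by $f_1,\ldots,f_t$ in turn. Every $Y$ occurs in the final list.
\end{proof}

\begin{lemma}\label{hilbert}
Let $Y\subset C$ be irreducible of dimension $k$, let $x_0\in C$, and let
$R$ be a positive integer. The functions $(X/x_0)^u$ with $u\in L$ and
$|u|\le R$ span a space of dimension at most $(k+1)(R+n^2)^k\dg Y$ on $Y$.
\end{lemma}

\begin{proof}
Put $j=R+n^2$. The polytope $\pi(j\Delta)$ contains a ball of radius $j$. By
(\ref{cover}) there is $u_0\in L$ such that $u_0+u\in\pi(j\Delta)$ for all the
given $u$. So it suffices to bound the span on $Y$ of the monomials $X^a$ with
$\pi(a)\in\pi(j\Delta)$.

For such an $a$, the rational polytope $j\Delta\cap(a+\R A)$ is nonempty and
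therefore contains a rational point $b$. Take an integer $e\ge1$ with
$eb\in\Z^n$. Then $e(a-b)\in A$, so on $Y$ the monomial $X^{ea}$ is a constant
multiple of $X^{eb}$, which is a regular section of $\mathcal O(ej)$. Let
$\tilde Y$ be the normalization of the closure of $Y$. The rational section
$X^a$ of $\mathcal O(j)$ has a regular $e$th power, so it is regular on
$\tilde Y$. Finally, an ample line bundle $\mathcal L$ on a projective variety
of dimension $k$ satisfies $h^0(\mathcal L)\le(\mathcal L^k)+k$; this is the
nonnegativity of Fujita's genus \cite[Chapter I]{Fujita}. Our space thus has
dimension at most $j^k\dg Y+k$.
\end{proof}

\subsection{Small points on hypersurfaces}

In the next lemma, degrees and heights refer to the standard embedding
$\Gm^m\subset\mathbb P^m$.

\begin{lemma}[Amoroso and Viada \cite{AV}, Theorem 1.2]\label{AVlemma}
Let $\mathcal H\subset\Gm^m$ be a hypersurface of degree $d$ over $\Qb$, and put
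\[
\theta=d\,\bigl(200m^5\log(m^2d)\bigr)^{m(m-1)^2}.
\]
The irreducible components of the Zariski closure of
$\{z\in\mathcal H:h(z)\le1/\theta\}$ are cosets. For each $i$, those of
codimension $i$ have total degree at most $\theta^i$.
\end{lemma}

For $m=1$ we read $\theta=d$, and the statement is trivial.

\subsection{Points of small rank on a subvariety}

\begin{lemma}\label{dense}
On an irreducible variety $W\subset\Gm^n$, the points $x$ with
$\delta(x)\le\delta(W)$ are Zariski dense. If $W$ has height at most $H$, this
remains true with the further condition $\hD(x)\le n^4(H+1)$.
\end{lemma}

\begin{proof}
We may assume that $0<k=\dim W<n$. Choose $k$ coordinates that are
algebraically independent on $W$. They are multiplicatively independent modulo
$\Gamma$, so a point $x\in W$ at which they are roots of unity has
$\delta(x)\le\rk_\Gamma(W)-k$. Such points are dense, which proves the first
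claim.

For the second, choose differences $b_1,\ldots,b_n$ of vertices of $\Delta$
with $|\det(b_1,\ldots,b_n)|$ maximal. By Cramer's rule, every difference of
vertices is a combination of the $b_i$ with coefficients in $[-1,1]$. Thus
$\hD(x)\le\sum_ih(x^{b_i})\le n\hD(x)$. The isogeny $x\mapsto(x^{b_i})_i$
preserves defects. After applying it, we may assume that the points with
$\sum_ih(x_i)\le nH$ are dense in $W$, and we must obtain
$\sum_ih(x_i)\le n^4(H+1)$.

Among the projections of $W$ to $k$ coordinates, take one of largest degree,
a nondominant projection having degree $0$. Say that it is given by
$X_1,\ldots,X_k$. For $j>k$, let $P_j(X_1,\ldots,X_k,X_j)$ be an irreducible
polynomial vanishing on $W$, and let $d_j$ be its degree in $X_j$. The partial
degrees of $P_j$ are proportional to the degrees of the corresponding
projections of $W$, so all are at most $d_j$.

Let $\hat h(P)=\sum_\nu n_\nu\log M_\nu(P)$, where $M_\nu$ is the Mahler measure
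at infinite places and the Gauss norm at finite ones. Zhang's inequality
\cite{Zhang} (see \cite{DP} for this form) bounds $\hat h(P_j)$ by
$(k+1)\deg P_j$ times the essential minimum of the height on $P_j=0$. Hence
$\hat h(P_j)\le n^3Hd_j$. At an infinite place, the sum of the absolute values
of the coefficients of $P_j$ is at most $2^{nd_j}M_\nu(P_j)$. Therefore, for
torsion points $\zeta$ in a nonempty open subset of $\Gm^k$, the $d_j$ roots of
$P_j(\zeta,X_j)$ have mean height at most $n^3H+n$.

Shrink the open set so that, for every $j$, the fibre of $W$ over $\zeta$ maps
onto these roots with fibres of equal size. By averaging, some point over
$\zeta$ has $\sum_ih(x_i)\le n(n^3H+n)$. The points so obtained have dense
image in $\Gm^k$, and are therefore dense in $W$.
\end{proof}

\subsection{Gaps in lacunary polynomials}

The following gap principle is due to Lenstra \cite{Lenstra}.

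\begin{lemma}\label{gap}
Let $f$ have at most $s$ terms and vanish at $x=(\zeta_i\xi^{k_i})_i$, where
the $\zeta_i$ are roots of unity and $\xi\in\Qb^*$. Divide the terms of $f$
into two parts, $f=f'+f''$, with $\sum_ia_ik_i\le\alpha$ on the support of $f'$
and $\sum_ia_ik_i\ge\beta$ on the support of $f''$. If
$(\beta-\alpha)h(\xi)>h(f)+\log s$, with $\alpha,\beta\in\Z$, then
$f'(x)=f''(x)=0$.
\end{lemma}

\begin{proof}
Put $\gamma=\xi^{-\alpha}f'(x)=-\xi^{-\alpha}f''(x)$. Use the first expression
if $|\xi|_\nu\ge1$ and the second otherwise. This gives
$|\gamma|_\nu\le s_\nu|f|_\nu\min(1,|\xi|_\nu)^{\beta-\alpha}$, where $|f|_\nu$
is the largest absolute value of a coefficient, and $s_\nu$ is $s$ at infinite
places and $1$ at finite ones. If $\gamma\ne0$, the product formula yields
$0\le\log s+h(f)-(\beta-\alpha)h(\xi)$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

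In this section and the next we assume Theorem~\ref{descent}.

\subsection{Iterating the descent}

\begin{lemma}\label{family}
Put $K_0=vM^{200n^6(n+r)}$. There is a finite set $\mathcal F$ of pairs
$(C,Y)$, with $C$ a coset and $Y$ an irreducible component of $\V\cap C$, such
that:
\begin{itemize}
\item[{\rm(i)}] $\dg C\le K_0$ for every pair, and
$\sum_{\mathcal F}\dg Y\le K_0$;
\item[{\rm(ii)}] for every $x\in\V$ with $\hD(x)\le H$ there is a pair with
$x\in Y$ and $\dim C-\dim Y\le\rho_C(x)$.
\end{itemize}
The pair in {\rm(ii)} satisfies
\begin{equation}\label{defect}
\delta(Y)\le\rk_\Gamma(C)-\dim Y\le\delta(x).
\end{equation}
\end{lemma}

\begin{proof}
Put $\mathcal C_0=\{\Gm^n\}$, and let $\mathcal C_{i+1}$ consist of the cosets
obtained by applying Theorem~\ref{descent} to the members of $\mathcal C_i$.
By induction on $i\le n$, the members of $\mathcal C_i$ have dimension at most
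$n-i$ and total degree at most $vM^{194in^5(n+r)}$. The theorem applies at each
step, since $M\ge11$ gives
\[
\log K_0\le M+200M^7\log M\le M^{10}.
\]
Let $\mathcal F$ consist of all pairs $(C,Y)$ with
$C\in\mathcal C_0\cup\cdots\cup\mathcal C_n$. These cosets have total degree at
most $K_0$, so (i) follows from Lemma~\ref{bezout}. Given $x$, take a coset of
least dimension in the list that contains $x$. Then $x$ is not atypical in it,
which proves (ii).

Finally, let $e$ be the rank of $\Gamma_C/\Gamma$. Then
$\rk_\Gamma(C)=\dim C+e$ and $\delta(x)=\rk_{\Gamma_C}(x)+e\ge\rho_C(x)+e$.
Together with $\rk_\Gamma(Y)\le\rk_\Gamma(C)$, this gives (\ref{defect}).
\end{proof}

\subsection{Completion of the proof}\label{completion}

Apply Lemma~\ref{family} with $n^4(H+1)$ in place of $H$. This replaces $M$ by
a number that is at most $M^5$. Let $W$ be optimal of height at most $H$. Each
of the points given by Lemma~\ref{dense} has a pair as in (ii). Since
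$\mathcal F$ is finite, one pair $(C,Y)$ serves for a dense subset of $W$.
Thus $W\subset Y$ and
\[
\delta(Y)\le\rk_\Gamma(C)-\dim Y\le\delta(W).
\]
By optimality,
\begin{equation}\label{equal}
W=Y\qquad\text{and}\qquad\rk_\Gamma(W)=\rk_\Gamma(C).
\end{equation}
Theorem~\ref{main} now follows from part (i) of the lemma. \qed

\medskip
To prove Corollary~\ref{oa}, apply Lemma~\ref{family} with $H$ itself. A point
$x$ as in the corollary has $\rho_C(x)<n-\dim\V$ for every coset $C$ containing
it. Its pair therefore satisfies $\dim Y>\dim\V+\dim C-n$. As
$x\in\V^{\rm oa}$, we must have $Y=\{x\}$, and (i) gives the bound. \qed

\section{Proof of Theorem \ref{rankone}}\label{rankoneproof}

Let $S$ be the union of the supports of the $f_i$. Put $g=h_0+\log s$ and
$M_1=10+n+\log v+sg$, so that $s\le M_1$.

A point $x\in\V$ with $\delta(x)\le1$ has the form $(\zeta_i\xi^{k_i})_i$ with
$k\in\Z^n$. Let $\phi(a)=h(\xi)\sum_ia_ik_i$, so that $h(x^a)=|\phi(a)|$. Order
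$S$ by the values of $\phi$, and cut it into blocks at every gap larger than
$g$. By Lemma~\ref{gap}, applied at each cut, the part of each $f_i$ supported
on each block vanishes at $x$. Moreover,
\begin{equation}\label{block}
h(x^{a-b})\le sg\qquad\text{for $a,b$ in the same block.}
\end{equation}
The partition depends only on the signs of the numbers $\phi(a-b)-g$ with
$a,b\in S$. An arrangement of at most $s^2$ affine hyperplanes in $\R^n$ has at
most $(2s^2+1)^n$ faces, so at most this many partitions occur.

Fix one of them. Let $A_1$ be the smallest primitive sublattice of $\Z^n$
containing all differences within blocks, and let $n'$ be its rank. We have
$n'\ge1$, since a single nonzero term cannot vanish at $x$. A basis of $A_1$
gives a surjection $\psi:\Gm^n\to\Gm^{n'}$ with connected kernel. Let $\Delta'$
be the convex hull of the differences within blocks. After division by
monomials, the block parts of the $f_i$ are supported in $\Delta'$ and define a
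variety $\V'\subset\Gm^{n'}$. Every $x$ giving this partition satisfies
\[
x\in\psi^{-1}(\V')\subset\V,\qquad h_{\Delta'}(\psi(x))\le2sg,
\]
the last inequality by (\ref{block}).

Let $v'$ be the normalized volume of $\Delta'$ in the lattice $A_1$. Enlarge
$\Delta'$ to an $n$-dimensional polytope by repeatedly forming a pyramid with
apex at a vertex of $\Delta-\Delta$. Each step multiplies the normalized volume
by a positive integer. The Rogers--Shephard inequality
$\vol(\Delta-\Delta)\le4^n\vol(\Delta)$ therefore gives $v'\le4^nv$.

Apply Lemma~\ref{family} to $\V'$ and $\Delta'$, with height bound $2sg$. The
corresponding value of $M$ is at most $3M_1\le M_1^{3/2}$. Pull the resulting
pairs back by $\psi$. This raises ranks and dimensions by the same amount, and
$\delta(\psi(x))\le\delta(x)$. Taking all partitions together, we obtain at
most
\[
(2s^2+1)^n\,4^n\,v\,M_1^{300n^7}\le v\,M_1^{400n^7}
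\]
pairs $(C,Y)$, with $Y\subset\V\cap C$ irreducible, such that every $x\in\V$
with $\delta(x)\le1$ lies on some $Y$ satisfying (\ref{defect}).

Now let $W$ be optimal with $\delta(W)\le1$. The first part of
Lemma~\ref{dense} and the argument of Section~\ref{completion} show that
(\ref{equal}) holds for one of these pairs. \qed

\section{Proof of Theorem \ref{descent}}

We use the notation $T,m,A,U,\pi,L$ of Section 2.2, and write
$\omega=\omega(C)$. We may assume that $m\ge1$, as otherwise no point is
atypical. Put
\[
\Lambda=M^{20n^3},\qquad w=M^{-25n^3},\qquad\lambda=M^{30n^4}.
\]
From (\ref{M}) we have
\begin{equation}\label{param}
\eps\lambda\le w,\qquad \lambda w^n>(6n^4)^n,\qquad 24n^2Mw\Lambda<1 .
\end{equation}
Fix $\rho$ with $0\le\rho<m$. We consider the atypical points $x$ with
$\hD(x)\le H$ and $\rho_C(x)=\rho$. They lie on the union $Z$ of the components
of $\V\cap C$ of dimension at most $m-\rho-1$.

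\subsection{Dividing the points into classes}

Let $G\subset\Qb^*\otimes\R$ be the real span of $\Gamma_C$, so that
$\dim G\le n+r$. For each $x$, choose $x'$ with $\hD(x/x')\le\eps$ and
$\rk_{\Gamma_C}(x')=\rho$. There is a subspace $E_x\subset U$ of dimension
$m-\rho$ with $\ell_{x'}(E_x)\subset G$. Let $p_x:U\to U$ be the orthogonal
projection onto $E_x$, and put $g_x=\ell_{x'}\circ p_x:U\to G$.

By (\ref{lip}), the map $\ell_{x'}$ has operator norm at most $H+\eps\le M$.
Thus $(p_x,g_x/M)$ lies in the unit ball of
$\operatorname{End}(U)\oplus\operatorname{Hom}(U,G)$, normed by the larger of
the two operator norms. This space has dimension at most $2n(n+r)$. By the
usual volume argument, its unit ball can be divided into at most
\begin{equation}\label{classes}
(5/\eps)^{2n(n+r)}\le M^{112n^5(n+r)}
\end{equation}
sets of diameter at most $\eps$. We divide the points $x$ into classes
accordingly.

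Fix a class and a point $x_0$ in it, and put $E=E_{x_0}$. Let
$\Sigma\subset T$ be the set of quotients $y=x/x_0$ with $x$ in the class. For
$u\in E$ we have
\[
\ell_{x'}(u)-\ell_{x_0'}(u)=\ell_{x'}\bigl((p_{x_0}-p_x)u\bigr)+(g_x-g_{x_0})(u),
\]
which has norm at most $2M\eps|u|$. Replacing $x',x_0'$ by $x,x_0$ changes this
by at most $2\eps|u|$. Hence every $y\in\Sigma$ satisfies
\begin{equation}\label{thin}
\|\ell_y(u)\|\le4M\eps|u|\quad(u\in E),\qquad
\|\ell_y(u)\|\le2M|u|\quad(u\in U).
\end{equation}

\subsection{The auxiliary polynomial}

Choose an orthonormal basis $e_1,\ldots,e_m$ of $U$ whose first $m-\rho$
vectors span $E$. Put $\sigma_i=\lambda$ for $i\le m-\rho$ and $\sigma_i=w$ for
$i>m-\rho$. Define a second norm on $U$ by
\[
\Bigl|\sum_it_i\sigma_ie_i\Bigr|_*=\max_i|t_i|,
\]
and note that $|u|_*\le|u|/w$. Let $\mathcal S=\{u\in L:|u|_*\le1\}$. The box
$|u|_*\le1/2$ has volume $\lambda^{m-\rho}w^\rho$. By averaging, some translate
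of it contains at least $\lambda^{m-\rho}w^\rho\omega$ points of $L$.
Subtracting one of these from all of them, we get
\begin{equation}\label{many}
\#\mathcal S\ge\lambda^{m-\rho}w^n\,\omega .
\end{equation}

On the other hand, apply Lemma~\ref{hilbert} with
$R=\lceil\sqrt n\,\lambda\rceil$ to each component of $Z$. Here
$R+n^2\le3n^2\lambda$. By Lemma~\ref{bezout} and (\ref{omega}), the characters
in $\mathcal S$ span a space of functions on $x_0^{-1}Z$ of dimension at most
\[
n(3n^2\lambda)^{m-\rho-1}\dg C\le(6n^4)^n\lambda^{m-\rho-1}\omega .
\]
By (\ref{param}) and (\ref{many}), this is less than $\#\mathcal S$. So there is
a nonzero Laurent polynomial
\[
F(y)=\sum_{u\in\mathcal S}c_uy^u,\qquad c_u\in\Qb,
\]
on $T$ that vanishes on $x_0^{-1}Z$, and in particular on $\Sigma$. We need no
information about the height of its coefficients.

\subsection{Passing to small points}

We now choose an isogeny that turns the box into approximately a cube. Put
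$N=\lceil2n^3/w\rceil\le M^{29n^3}$. By (\ref{cover}) there are
$a_1,\ldots,a_m\in N^{-1}L$ with $|a_i-\sigma_ie_i|\le w/(2n)$. Then
$|a_i|\le2\lambda$ and $|a_i-\sigma_ie_i|_*\le1/(2n)$, so that
\begin{equation}\label{basis}
\max_i|t_i|\le2\Bigl|\sum_it_ia_i\Bigr|_*\qquad(t\in\R^m).
\end{equation}
In particular, the $a_i$ are linearly independent. By (\ref{thin}) and
$\eps\lambda\le w$,
\begin{equation}\label{small}
\|\ell_y(a_i)\|\le6Mw\qquad(y\in\Sigma,\ 1\le i\le m).
\end{equation}

Let $q$ be the index of $\bigoplus_i\Z a_i$ in $N^{-1}L$, and let $L^\sharp$ be
the lattice with basis $a_1/q,\ldots,a_m/q$. Then $L\subset L^\sharp$.
Comparing determinants, we find
\begin{equation}\label{index}
q\le(2\lambda N)^m\omega\le M^{60n^5}\omega,\qquad
[L^\sharp:L]\ge\frac{q^m}{(2\lambda)^m\omega}.
\end{equation}
The chosen basis identifies the torus with character group $L^\sharp$ with
$\Gm^m$. The inclusion $L\subset L^\sharp$ gives an isogeny
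$\varphi:\Gm^m\to T$.

By (\ref{basis}), all exponents of $F\circ\varphi$ lie in $[-2q,2q]^m$. Thus the
hypersurface $\mathcal H$ defined by $F\circ\varphi$ has degree $d\le4nq$.
Since $\log\omega\le M^{10}$, (\ref{index}) gives
\[
200m^5\log(m^2d)\le200n^5\bigl(M^{10}+64n^5\log M\bigr)\le M^{20}.
\]
The number $\theta$ of Lemma~\ref{AVlemma} is therefore at most
$\Theta=4nq\Lambda$.

Suppose that $\varphi(z)=y\in\Sigma$. Then $z\in\mathcal H$. Since $\ell_y$
vanishes on $A$, we have $h(y^u)=\|\ell_y(u)\|$ for $u\in L$, and so
$h(z_i)=\|\ell_y(a_i)\|/q$. By (\ref{small}) and (\ref{param}),
\[
h(z)\le\sum_ih(z_i)\le\frac{6nMw}{q}<\frac1\Theta .
\]
Hence $\varphi^{-1}(\Sigma)$ lies in the closed set described in
Lemma~\ref{AVlemma}. Its components $B$ are proper cosets of $\Gm^m$, and
\begin{equation}\label{AVsum}
\sum_B\Theta^{\dim B}\deg B\le n\,\Theta^m .
\end{equation}

\subsection{Counting the cosets}

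Let $C'$ run over the distinct cosets $x_0\varphi(B)$. They are properly
contained in $C$ and cover our class. Both $\mathcal H$ and the height are
invariant under $\ker\varphi$, so this group permutes the $B$. It follows that
every component of $\varphi^{-1}(x_0^{-1}C')$ is one of the $B$.

Let $j=\dim C'$, and let $\pi'$ be the orthogonal projection attached to $C'$.
There are $[L^\sharp:L]/[\pi'L^\sharp:\pi'L]$ such components. By
Kushnirenko's formula, each has degree $j!\vol_j(\pi'\Pi)/\det(\pi'L^\sharp)$,
where $\Pi$ is the simplex with vertices $0,a_1/q,\ldots,a_m/q$. This simplex
contains all points $\sum_it_ia_i$ with $0\le t_i\le1/(nq)$. By (\ref{basis}),
it therefore contains a Euclidean ball of radius $w/(4nq)$. Using
(\ref{index}), we obtain
\[
\deg\varphi^{-1}(x_0^{-1}C')=[L^\sharp:L]\;j!\vol_j(\pi'\Pi)\,\omega(C')
\ge\frac{q^m}{(2\lambda)^m\omega}\Bigl(\frac{w}{4nq}\Bigr)^j\omega(C').
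\]
When we insert this in (\ref{AVsum}), the powers of $q$ cancel, leaving
\[
\sum_{C'}(w\Lambda)^{\dim C'}\omega(C')\le n(8n\Lambda\lambda)^m\omega .
\]
Consequently,
\[
\sum_{C'}\omega(C')\le n\,(8n\Lambda\lambda/w)^n\,\omega\le n\,M^{77n^5}\omega .
\]

Now sum over the classes (\ref{classes}) and the at most $n$ values of $\rho$.
By (\ref{omega}), all the cosets obtained have total degree at most
\[
n^2(2n^2)^nM^{77n^5}M^{112n^5(n+r)}\dg C\le M^{194n^5(n+r)}\dg C .
\]
This proves Theorem~\ref{descent}. \qed

\section{The algorithm}\label{algorithm}

In this section $r=0$, and the $f_i$ have coefficients in a number field of
degree $D$. The field played no part in counting the optimal subvarieties, but
we need it to locate them.

\subsection{Bounding the relations}

We use the following consequence of Masser's theorem on multiplicative
relations \cite{Masser} and the lower bound for heights of Blanksby and
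Montgomery \cite{BM}. Let $Q\ge2n$, and suppose that at most $n$ nonzero
numbers of height at most $Q$ lie in a field of degree at most $Q$. Then their
group of multiplicative relations is generated by vectors with entries of
absolute value at most $Q^{c_0n}$. Here $c_0$, like $c_1$ below, is an
effective absolute constant.

\begin{lemma}\label{relations}
Let $W$ be one of the subvarieties counted in Theorem~\ref{main} or
Theorem~\ref{rankone}, and let $K$ be the bound in that theorem. Then $W$ is a
component of $\V\cap J$ for an algebraic subgroup $J$ of dimension
$\rk_\Gamma(W)$, defined by at most $n$ equations $X^b=1$ with
\begin{equation}\label{range}
b\in(DK)^{c_1n}(\Delta-\Delta).
\end{equation}
\end{lemma}

\begin{proof}
Consider first Theorem~\ref{main}, and take the coset $C$ in (\ref{equal}). It
satisfies $\dg C\le K$ and contains a point with $\hD(x)\le K$. Let $m=\dim C$.
Choose affinely independent vertices $p_0,\ldots,p_n$ of $\Delta$, numbered so
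that the vectors $\pi(p_i-p_0)$ with $1\le i\le m$ are independent. For each
$j>m$, Cramer's rule in the lattice $L$ gives a vector
\[
\alpha_j=e_{jj}(p_j-p_0)+\sum_{i=1}^m e_{ji}(p_i-p_0)\in A,\qquad e_{jj}\ne0 .
\]
Up to sign, the integers $e_{ji}$ are normalized volumes of simplices in
$\pi\Delta$, so $|e_{ji}|\le K$ by (\ref{kush}). The $\alpha_j$ generate a
subgroup of finite index in $A$. The value $\gamma_j$ of $X^{\alpha_j}$ on $C$
has height at most $nK^2$.

The conjugates of $W$ over the coefficient field are also counted in the
theorem, so there are at most $K$ of them. An automorphism that preserves $W$
fixes every $\gamma_j$. Hence the $\gamma_j$ generate a field of degree at most
$DK$. Take a maximal independent set of relations $\prod_j\gamma_j^{l_j}=1$,
bounded as above, and let $J$ be defined by the vectors $b=\sum_jl_j\alpha_j$.
These satisfy (\ref{range}), and $J\supset C$ has dimension
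$\rk_\Gamma(C)=\rk_\Gamma(W)$. A component of $\V\cap J$ containing $W$ has
defect at most $\delta(W)$, and so equals $W$.

For Theorem~\ref{rankone}, the coset in (\ref{equal}) is the inverse image of a
coset of $\Gm^{n'}$, as in Section~\ref{rankoneproof}. Apply the same argument
to that coset and the polytope $\Delta'$, noting that
$\Delta'-\Delta'\subset2(\Delta-\Delta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{schinzel}]
Let $\V$ be defined by $P$ and $Q$, and let $\Delta$ be $d$ times the standard
simplex. The given point $x$ lies on an optimal $W$ with $\delta(W)\le1$. Since
$\dim W\le n-2$, we have $\rk_\Gamma(W)\le n-1$. Lemma~\ref{relations}, with
$D=1$ and $K$ from Theorem~\ref{rankone}, gives a nonzero $b$ of the required
size with $x^b=1$. As $\xi$ is not a root of unity, $\sum_ib_ik_i=0$.
\end{proof}

\subsection{Finding the optimal subvarieties}

Take $K$ from Theorem~\ref{main} or Theorem~\ref{rankone}, and proceed as
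follows.
\begin{itemize}
\item[A1.] List all subgroups $J$ defined by at most $n$ equations $X^b=1$
with $b$ satisfying (\ref{range}).
\item[A2.] Decompose each $\V\cap J$ into irreducible components $Y$. Label
each $Y$ by $\dim J-\dim Y$, which is an upper bound for $\delta(Y)$.
\item[A3.] In the case of Theorem~\ref{rankone}, for each $j\in\{0,1\}$, keep
those $Y$ that are maximal under inclusion among the components with label at
most $j$.
\end{itemize}
By Lemma~\ref{relations}, every optimal subvariety counted in the chosen
theorem appears in step A2, with its defect as a label. A subvariety of $\V$
that is maximal among those of defect at most $j$ is optimal, and every optimal
subvariety of defect $j$ is maximal in this sense. So step A3 returns exactly
the optimal subvarieties of defect at most one.

For fixed $n$ and equations of total degree at most $d$, the number of systems
in step A2 and their degrees are polynomial in $d$, $D$ and $H$ in the case of
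Theorem~\ref{main}, and in $d$, $D$ and $h_0$ in the case of
Theorem~\ref{rankone}.

\end{document}
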